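\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}^1}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\dist}{\operatorname{dist}}

\title{Void formation and the morphological transition in a degenerate diffusion model for biofilm growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the degenerate and singular reaction-diffusion system of Eberl, Parker and van Loosdrecht for a biofilm that grows on a wall and is fed from above. Simulations indicate that it produces compact layers when the nutrient is abundant and porous structures when it is scarce. We prove such a transition for small biomass motility and decay, in every dimension $d\ge2$, and without assuming that the inoculum is nearly flat or nearly round.

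For large growth numbers, subsequences of solutions converge to weak solutions of the supercooled Stefan problem. Every non-flat inoculum then leaves an explicit volume of liquid near the wall, whatever height the biofilm is required to reach. If the consumption rate has an arbitrarily weak smooth random variation, then with high probability liquid remains in every ball of a prescribed radius outside the inoculum. For small growth numbers the same data produce a flat layer without voids.
\end{abstract}

\textbf{Keywords:} biofilm morphology $\bullet$ degenerate diffusion $\bullet$ nutrient limitation $\bullet$ Laplacian growth $\bullet$ obstacle problem

\textbf{MSC:} 35K65, 35B25, 35B36, 35R35, 92C15

\tableofcontents

\section{Introduction}

The subject of this paper is the shape of solutions of a quasilinear parabolic system with degenerate and singular diffusion. The system was introduced in \cite{EPL} to describe how the architecture of a bacterial biofilm depends on its food supply. Its solution theory is by now well developed. Our purpose is to prove that it has the qualitative behaviour for which it was designed.

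Let $d\ge 2$, $H>1$ and $\Om=(0,1)^{d-1}\times(0,H)$, and write $x=(x',z)$. The nutrient enters through the top $\Gamma_1=\{z=H\}$. The rest $\Gamma_2$ of the boundary, which contains the substratum $\{z=0\}$, is impermeable. In dimensionless form the problem reads
\begin{subequations}\label{eq:main}
\begin{align}
\p_tM&=\delta\,\nabla\cdot[D(M)\nabla M]+(Gf(S)-\lambda)M,\label{eq:M}\\
\tau\,\p_tS&=\Delta S-\gamma\,Gf(S)M,\label{eq:S}
\end{align}
with the initial and boundary conditions
\begin{equation}
M(0)=M_0,\quad S(0)=1,\qquad M=0,\ S=1\ \text{ on }\Gamma_1,\qquad \text{no flux on }\Gamma_2 .
\end{equation}
\end{subequations}
Here $M\in[0,1)$ is the biomass density and $S\in[0,1]$ the nutrient concentration. The standard choices are
\[
D(m)=\frac{m^a}{(1-m)^b},\qquad f(s)=\frac{(1+\kappa)s}{\kappa+s},\qquad \gamma\equiv1 .
\]
In the dimensional notation of \cite[(1.2)]{MS}, for a vessel of width $L$ and a bulk concentration $S_\infty$,
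\[
G=\frac{k_1L^2}{d_1(k_4+S_\infty)},\quad \tau=\frac{k_3S_\infty}{k_1},\quad \delta=\frac{d_2}{d_1\tau},\quad \lambda=\frac{k_2L^2}{d_1\tau},\quad \kappa=\frac{k_4}{S_\infty}.
\]
The \emph{growth number} $G$, a version of the one in \cite{PLH}, compares consumption with transport. The nutrient penetrates the biofilm to a depth of order $G^{-1/2}$, so large $G$ means strong nutrient limitation. The motility $\delta$ is very small in applications. We also allow the coefficient $\gamma$, an inverse yield, to depend on $x$.

Since $D(0)=0$, the biofilm $\Om^+(t)=\{x\in\Om:M(x,t)>0\}$ has a sharp boundary. It starts from an inoculum $K\subset\{z\le1\}$, and
\[
\Om^0(t)=\{x\in\Om\setminus K: M(x,t)=0\}
\]
is the liquid region. We fix a height $h\in(1,H)$ and observe the biofilm until the time $T_h$ at which it reaches this height. In simulations it forms a homogeneous layer when the nutrient is plentiful, and an irregular structure with pores and channels when the nutrient is limited \cite{EPL,GE,PLH}.

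The analysis of \eqref{eq:main} has mostly concerned well-posedness. Existence, uniqueness and a global attractor were obtained in \cite{EZE}, mixed boundary conditions were treated in \cite{HS}, and H\"older continuity in \cite{HM}. Mitra and Sonner \cite{MS} developed a solution theory for a general class of such systems, including immobile substrates. For the latter, planar travelling waves were constructed in \cite{MHSED}. These results do not distinguish between the two morphologies.

What is known about morphology comes mainly from linearization in related models. Dockery and Klapper \cite{DK} found that flat fronts of a sharp-interface biofilm model are linearly unstable. M\"uller and van Saarloos \cite{MvS} computed the range of instability for a model with porous medium diffusion, and perturbations of planar and radial tumours were studied in \cite{FTXZ}. For the Hele-Shaw model with nutrient, dendritic growth was simulated in \cite{MRS}, while Jacobs, Kim and Tong \cite{JKT} proved that the evolution is regularizing if the nutrient does not diffuse and cells do not die. It is common to replace strongly limited growth by a diffusion-limited free boundary problem on formal grounds, see e.g.\ \cite{BSK}. That problem is ill-posed \cite{DF}, and for its weak solutions we refer to \cite{CKK,CKM}. We know of no previous proof of this reduction for \eqref{eq:main}, nor of a proof that \eqref{eq:main} forms voids.

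We obtain the following results.

(a) \textit{The nutrient-limited limit:} Let $G\to\infty$ and $\lambda\to0$, with $\delta\le G^{-1-\nu}$ for some $\nu>0$. Then the new biofilm has density close to $1$ on almost all of its volume, and subsequences converge to weak solutions of the supercooled Stefan problem (Theorems \ref{thm:sharp} and \ref{thm:limit}).

(b) \textit{Voids for every non-flat inoculum:} Let $\gamma\equiv1$ and suppose that $K$ is not horizontally invariant. There are $\ell,c>0$, independent of $h$ and $H\ge2$, such that in this regime a volume $c$ of liquid remains below the height $\ell$ when the biofilm reaches the height $h$ (Theorem \ref{thm:voids}). Liquid also remains next to every point where the surface of the inoculum is Lipschitz but not analytic (Theorem \ref{thm:analytic}).

(c) \textit{Voids everywhere in weakly heterogeneous media:} For a class of arbitrarily small smooth random perturbations of $\gamma\equiv1$, and for every inoculum, the radius of the largest ball contained in $\Om^+(T_h)\setminus K$ tends to zero in probability (Theorem \ref{thm:random}).

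(d) \textit{Compact growth:} If $G$, $\delta/G$ and $\lambda/G$ are small and $h$ is large, then for the same inocula and media $\Om^+(T_h)$ contains the whole layer $\{z<h-\eta\}$, with $\eta$ as small as we please (Theorem \ref{thm:rich}).

These statements have limitations. The thresholds for $G$ come from compactness and are not explicit. Decay has to be negligible on the time scale of growth. We do not decide whether the voids are closed pores or open channels, and for $\gamma\equiv1$ we guarantee them only within a bounded distance of the substratum.

Section \ref{sec:setting} contains the assumptions and the basic properties of weak solutions. In Section \ref{sec:sharp} we show that the interface is sharp uniformly in $G$. The limit $G\to\infty$ is taken in Section \ref{sec:limit}, and voids are found in Section \ref{sec:voids}. Section \ref{sec:rich} treats abundant nutrient.

\section{Problem formulation}\label{sec:setting}

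We collect notation, hypotheses and the known results on which the proofs rely.

\subsection{Preliminaries}

\paragraph{Functional setting:} The inner product and norm of $L^2(\Om)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. We write $\cH=\{u\in H^1(\Om):u=0\text{ on }\Gamma_1\}$ and $Q_t=\Om\times(0,t)$. The mean of $u$ over a set $B$ is $\av{u}{B}$, and $\chi_B$ is the indicator function. The letters $c,C$ denote positive constants that may change from line to line.

\paragraph{Reflection:} Functions on $\Om$ are extended evenly across the faces of $\Gamma_2$ without change of notation. Interior estimates and maximum principles then apply up to $\Gamma_2$. By an odd reflection across $\Gamma_1$, a weak solution $u\in\cH$ of $\Delta u=F\in L^\infty(\Om)$ with no flux on $\Gamma_2$ lies in $W^{2,p}(\Om)$ for all $p<\infty$.

\paragraph{The obstacle problem:} We use three classical facts; see \cite{Caf,KN} for the last two.
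\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} The gradient of a Sobolev function vanishes a.e.\ on its zero set. Hence, if $u\in W^{2,1}_{\rm loc}$, its second derivatives vanish a.e.\ on $\{u=0\}$.
\item\label{O2} Let $u\ge0$ and $\Delta u=\chi_{\{u>0\}}$ in an open set. Then the free boundary $\p\{u>0\}$ has measure zero in this set. Moreover, $\sup_{B_\rho(x)}u\ge\rho^2/(2d)$ for every ball in the set with centre $x\in\overline{\{u>0\}}$.
\item\label{O3} If, in addition, $\{u=0\}$ has positive lower density at a free boundary point, then near that point it is the closed subgraph of a real-analytic function.
\end{enumerate}

\subsection{Assumptions on the data}

The following hypotheses hold throughout.
\begin{enumerate}[label=(P\arabic*)]
\item $D(m)=m^a(1-m)^{-b}$ with $a>0$ and $b\ge1$. We set $\Phi(m)=\int_0^mD$, and note that $mD(m)\ge(1+a)\Phi(m)$.
\item $f$ is Lipschitz continuous on $[0,1]$, $f(0)=0$ and $s\le f(s)\le1$.
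\item\label{P3} $\tau\in(0,1)$, and $\gamma\in C^2(\overline\Om)$ satisfies $\gamma\ge1$ and $\|\gamma-1\|_{C^2}\le1$.
\item\label{P4} $M_0$ is measurable and $0\le M_0\le1-\tau$. There is a compact set $K\subset\overline\Om\cap\{z\le1\}$ of positive measure such that $M_0>0$ a.e.\ in $K$ and $M_0=0$ outside $K$.
\end{enumerate}
We fix $\nu>0$. For $\e>0$, the \emph{limited} and the \emph{rich} regime of the parameters $G,\delta>0$ and $\lambda\ge0$ are
\begin{align}
&G\ge1/\e,\qquad \delta\le G^{-1-\nu},\qquad \lambda\le\e,\tag{L$_\e$}\label{L}\\
&G\le\e,\qquad \delta\le\e G,\qquad \lambda\le\e G.\tag{R$_\e$}\label{R}
\end{align}
Unless stated otherwise, constants and thresholds may depend on $d,a,b,f,\tau,M_0,h,H,\nu$. They never depend on $G,\delta,\lambda,\gamma$. An \emph{L-sequence} is a sequence of solutions whose parameters satisfy (L$_{\e_n}$) with $\e_n\to0$, and whose coefficients $\gamma_n$ satisfy \ref{P3}. We usually omit the index $n$.

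\begin{remark}[The two regimes]
The condition on $\delta$ in \eqref{L} says that the diffusion length $\sqrt\delta$ of unsaturated biomass is smaller than the penetration depth $G^{-1/2}$. For $\lambda=0$ and a fixed, sufficiently small $\delta$, both regimes are reached by varying $G$ alone.
\end{remark}

\subsection{Weak solutions}

We write $P=\delta\Phi(M)$, which acts as a pressure, and $\mu=Gf(S)M$ for the production rate.

\begin{definition}[Weak solution]
A weak solution is a pair $M,S\in C([0,\infty);L^2(\Om))$ with $0\le M<1$ and $0\le S\le1$ that attains the initial data and has the following properties for every $T>0$. The functions $P$ and $S-1$ lie in $L^2(0,T;\cH)$, the derivatives $\p_tM$ and $\p_tS$ lie in $L^2(0,T;(\cH)^*)$, and for all $\varphi\in\cH$ and a.e.\ $t$,
\[
\langle\p_tM,\varphi\rangle+(\nabla P,\nabla\varphi)=(\mu-\lambda M,\varphi),\qquad
\tau\langle\p_tS,\varphi\rangle+(\nabla S,\nabla\varphi)=-(\gamma\mu,\varphi).
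\]
\end{definition}

The following properties are known.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} A weak solution exists, it is unique on every time interval, and $\sup_{Q_T}M<1$; see \cite{HS} and \cite[Theorems 3.1, 3.2 and Remarks 2.3, 2.4]{MS}. The $L^1$-contraction estimate used there also shows that it depends continuously on $\gamma\in L^\infty(\Om)$, with values in $C([0,T];L^1(\Om))$.
\item\label{W2} $S$ is H\"older continuous, and $M$ is locally H\"older continuous in $\{z<H\}\times[0,\infty)$ away from $K\times\{0\}$ \cite{HM}. By Schauder theory, $M$ is a classical solution where $M>0$ and $t>0$.
\item\label{W3} As for the porous medium equation \cite{Vaz}, comparison with barriers shows that the support of $M$ propagates with finite speed and that positivity is retained: $\Om^+(s)\subset\Om^+(t)$ for $0<s\le t$.
\end{enumerate}
We define $T_h=\sup\{t:M(t)=0\text{ in }\{z>h\}\}>0$. If $T_h<\infty$, the supremum of $z$ over $\Om^+(T_h)$ equals $h$ by \ref{W3}. For $t\le T_h$ the reflected density, extended by zero to $|z|>H$, solves \eqref{eq:M} in $\R^d$.

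\begin{lemma}[Biomass does not recede]\label{lem:persist}
Let $0\le s\le t\le T_h$ and $m\in(0,1)$. For non-negative $\varphi\in C_c^2(\R^d)$,
\begin{equation}\label{eq:persist1}
\int\varphi\,(M(s)-M(t))\le(1-m+\lambda t)\int\varphi+t\delta\Phi(m)\int|\Delta\varphi| .
\end{equation}
For non-negative $u\in W^{1,1}(\Om)$ and $0<\sigma<\min\{1,H-h\}$,
\begin{equation}\label{eq:persist2}
\int_\Om u\,(M(s)-M(t))\le\Big(1-m+\lambda t+\frac{Ct\delta\Phi(m)}{\sigma^2}\Big)\|u\|_{L^1}+C\sigma\|\nabla u\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Kato's inequality gives $\p_t[m-M]_+\le\delta\Delta[\Phi(m)-\Phi(M)]_++\lambda$ in distributions. Since $0\le M-(m-[m-M]_+)\le1-m$, this implies \eqref{eq:persist1}. Now take for $\varphi$ the translates of a radial mollifier $\varrho_\sigma$ of radius $\sigma$. Then $\varrho_\sigma*(M(s)-M(t))$ is bounded above by the bracket in \eqref{eq:persist2}. The remaining term $\int_\Om(u-\varrho_\sigma*u)(M(s)-M(t))$ is at most $C\sigma\|\nabla u\|_{L^1}$.
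\end{proof}

\section{Sharpness of the interface}\label{sec:sharp}

A deficit of biomass could be due to voids or to a region of intermediate density. The main result of this section excludes the second possibility. From now on
\[
r=G^{-1/2-\nu/4},\qquad\text{so that}\qquad \sqrt\delta\ll r\ll G^{-1/2}\quad\text{along L-sequences.}
\]

\begin{theorem}[Saturation and non-degeneracy]\label{thm:sharp}
There is $c_*>0$ with the following property. For every $\eta>0$ there is $\e>0$ such that \eqref{L} implies, for all $t\le\min\{T_h,2H^2\}$,
\begin{enumerate}[label=(\alph*)]
\item $\int_{\Om^+(t)\setminus K}(1-M(t))\le\eta$;
\item $\av{M(t)}{B_r(x)}\ge c_*$ and $\sup_{B_r(x)}M(t)\ge1-\eta$ for all $x\in\Om^+(t)$ with $\dist(x,K)\ge\eta$.
\end{enumerate}
\end{theorem}

For bounded growth rates, results of this kind belong to the theory of incompressible limits \cite{DP,TZ}. Here the growth rate is of size $G$, and Gronwall's lemma loses a factor $e^{Gt}$. We avoid this loss by a pointwise inequality in the spirit of Aronson and B\'enilan \cite{AB}. It compares the pressure with its time integral, a variable that is classical for Hele-Shaw flows \cite{EJ} and was used for growth models in \cite{JKT}.

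\subsection{A local problem}

Fix $k\in\mathbb N$ and put $R=12\cdot4^k$. We consider the reflected solution before the time $T_h$, after a translation in space and dilations of space and time. Keeping the letters $\delta$, $\lambda$, $P$ for the rescaled quantities, we suppose that
\begin{equation}\label{eq:local}
\p_tM=\Delta P+gM,\quad M(0)=0\qquad\text{in a neighbourhood of }\overline{B_R},\text{ for }0\le t\le T\le1,
\end{equation}
where $g\ge-\lambda$ is H\"older continuous. Let $g^+(t)$ and $g^-(t)$ be the maximum and minimum of $g(\cdot,t)$ over $\overline{B_R}$. For $\omega\in(0,\frac12]$ we call \eqref{eq:local} \emph{$\omega$-admissible} if, for some $\theta\in(0,\omega]$,
\begin{equation}\label{eq:adm}
\delta\le\omega,\qquad\lambda\le\omega,\qquad g^+\le\theta^{-k},\qquad g^+-g^-\le\theta\,(1+g^-).
\end{equation}
This property is inherited by shorter time intervals. Define
\[
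w^\pm(x,t)=\int_0^te^{\int_s^tg^\pm}P(x,s)\dd s,\qquad \Lambda(t)=\int_0^t(1+g^-).
\]
The function $\Lambda$ is strictly increasing, and $0\le w^-\le w^+$. Multiplying \eqref{eq:local} by the exponential weight and integrating in time gives
\[
\Delta w^\pm(t)=M(t)+\int_0^t(g^\pm-g)\,e^{\int_s^tg^\pm}M\dd s .
\]
The right side is H\"older continuous, so $w^\pm(\cdot,t)\in C^2$. Moreover, for $s\le t$,
\begin{equation}\label{eq:wprop}
\p_tw^+=g^+w^++P,\qquad \Delta w^-\le M\le\Delta w^+,\qquad w^+(s)\le e^{1-\Lambda(t)+\Lambda(s)}w^+(t).
\end{equation}
Since $0\le M\le1$, for $B_\rho(x)\subset B_R$ we have at each time
\begin{equation}\label{eq:mean}
w^+(x)\le\av{w^+}{B_\rho(x)},\qquad \av{w^-}{B_\rho(x)}\le w^-(x)+\rho^2 .
\end{equation}

\begin{lemma}[A lower bound for the density]\label{lem:AB}
Let $q=1+a/2$ and $p=2+2/a$. There is $c_0=c_0(d,a,b)\in(0,1]$, and for all $A,N\ge1$ there is $\omega_0>0$, such that the following holds. Let \eqref{eq:local} be $\omega$-admissible with $\omega\le\omega_0$, and let $w^+(T)\le A$ in a ball $B_3(y)\subset B_R$. Then
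\begin{enumerate}[label=(\alph*)]
\item $\Phi(M(T))\ge N\,w^+(T)^q$ in $B_2(y)$;
\item if $\rho\le1$, $B_\rho(x)\subset B_2(y)$ and $w^+(T)\le c_0\rho^{2p}$ in $B_\rho(x)$, then $M(x,\cdot)=0$ on $[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(Step 1) Proof of (a):} Centre the coordinates at $y$. For $\iota>0$ and a constant $C_1$ to be chosen, put
\[
\phi=(9-|x|^2)^p,\qquad v=w^+-\iota e^{\int_0^tg^+},\qquad Z=2Ne^{-C_1\omega t}\,\frac{\phi\,[v]_+^q}{\Phi(M)},
\]
with $Z=0$ where $v\le0$. We have $\p_tv=g^+v+P$, $\Delta v\ge M$ and $v\le eA$. On the closed set $\{v\ge0\}$ we have $w^+>0$, and hence $M>0$ by \ref{W3}. Therefore $Z$ is continuous on $\overline{B_3}\times[0,T]$, and it vanishes on the parabolic boundary.

Suppose that $Z$ takes the value $1$ for the first time at $(x,t)$. There $v,\phi,M>0$, so we may differentiate classically, and $\Phi(M)\le2N(eA)^q\phi$. In particular $M$ is bounded away from $1$ in terms of $A$ and $N$. With constants independent of $\iota$, $\omega$ and $C_1$, it follows that
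\begin{equation}\label{eq:Dbound}
D(M)\le C\Phi(M)^{a/(1+a)}\le C(9-|x|^2)^2,\qquad 1+a\le\frac{MD(M)}{\Phi(M)}\le C .
\end{equation}
Since $Z(\cdot,t)\le1$ with equality at $x$, and since $q>1$,
\[
\frac{\Delta\Phi(M)}{\Phi(M)}\ge\frac{\Delta(\phi v^q)}{\phi v^q}
=\frac{\Delta\phi}\phi+2q\frac{\nabla\phi\cdot\nabla v}{\phi v}+q(q-1)\frac{|\nabla v|^2}{v^2}+q\frac{\Delta v}v
\ge\frac{qM}v-\frac C{(9-|x|^2)^2}.
\]
Using $\p_t\Phi(M)=D(M)(\delta\Delta\Phi(M)+gM)$ and \eqref{eq:Dbound}, we obtain
\[
0\le\p_t\log Z\le-C_1\omega+C\delta+\frac{q\delta}v\big(\Phi(M)-MD(M)\big)+qg^+-g\,\frac{MD(M)}{\Phi(M)} .
\]
The third term is non-positive. By \eqref{eq:adm} we have $g^+\le g+\theta(1+g)$, so the last two terms add up to at most
\[
q\theta+g\Big(q(1+\theta)-\frac{MD(M)}{\Phi(M)}\Big).
\]
For small $\omega$ the bracket lies in $[-C,0]$, because $q<1+a$. As $g\ge-\omega$, we arrive at $0\le(C-C_1)\omega$, which is false for $C_1=C+1$. Thus $Z<1$. Let $\iota\to0$, and take $\omega_0$ so small that $e^{-C_1\omega_0}\ge\frac12$. Since $\phi\ge1$ in $B_2$, (a) follows.

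\textbf{(Step 2) Proof of (b):} Where $w^+\le1$, part (a) gives $\Delta w^+\ge M\ge c\,(w^+)^{q/(1+a)}$ with $c=c(a,b)$, and $q/(1+a)=1-1/p$. For small $c_0$, the function $u=c_0|\cdot-x|^{2p}$ satisfies $\Delta u\le c\,u^{1-1/p}$. The maximum principle yields $w^+(T)\le u$ in $B_\rho(x)$. Hence $w^+(x,T)=0$, so $P(x,\cdot)=0$.
\end{proof}

The weights in $w^+$ and $w^-$ can differ by a very large factor, because $\theta\Lambda(T)$ need not be small. The next lemma shows that only a short part of the history contributes.

\begin{lemma}[Comparability]\label{lem:comp}
For every $A\ge1$ there is $C$ such that, for small $\omega$, every $\omega$-admissible problem with $w^-(0,T)\le A$ satisfies $w^+(T)\le e^{C\omega}w^-(T)$ in $B_{12}$. Moreover, with $C_*=2\cdot7^{d+2}$,
\begin{equation}\label{eq:harnack}
w^+(y,T)\le C_*\big(w^-(x,T)+1\big)\qquad\text{for all }x,y\in B_3 .
\end{equation}
\end{lemma}

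\begin{proof}
Let $t_\rho$ be the largest $t\le T$ such that $M(t)=0$ in $B_\rho$, and put $L(\rho)=\Lambda(T)-\Lambda(t_\rho)$. By \eqref{eq:adm},
\begin{equation}\label{eq:age}
w^+(T)\le e^{\theta L(\rho)}w^-(T)\qquad\text{in }B_\rho .
\end{equation}
Let $12\le\rho\le R$. By \eqref{eq:mean} and \eqref{eq:age}, $w^+(T)\le2^de^{\theta L(\rho)}(A+R^2)$ in $B_{\rho/2}$. Put $C_2=1+\log(2^d(A+R^2)/c_0)$, and suppose that $s\in[0,T]$ satisfies $\Lambda(T)-\Lambda(s)=\theta L(\rho)+C_2$. Then $w^+(s)\le c_0$ in $B_{\rho/2}$ by \eqref{eq:wprop}. Lemma \ref{lem:AB}(b), applied on $[0,s]$, gives $M(s)=0$ in $B_{\rho/2-3}\supset B_{\rho/4}$. Therefore
\[
L(\rho/4)\le\theta L(\rho)+C_2 .
\]
If there is no such $s$, this holds because $L(\rho/4)\le\Lambda(T)$. Since $L(R)\le1+\theta^{-k}$, after $k$ steps we get $L(12)\le2+2C_2$. The first claim now follows from \eqref{eq:age}.

Once $e^{C\omega}\le2$, we have $w^+(y)\le\av{w^+}{B_1(y)}\le2\cdot7^d\av{w^-}{B_7(x)}$, and \eqref{eq:mean} gives \eqref{eq:harnack}.
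\end{proof}

\begin{proposition}[Local sharpness]\label{prop:local}
There is $c_*=c_*(d,a,b,k)>0$ such that, for every $\eta>0$ and all sufficiently small $\omega$, every $\omega$-admissible problem satisfies
\begin{enumerate}[label=(\alph*)]
\item $\av{(1-M(T))\chi_{\{M(T)>0\}}}{B_1}\le\eta$;
\item $\av{M(T)}{B_1}\ge c_*$ if $M(0,T)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a sequence of problems with $\omega_n\to0$. It suffices to find a subsequence along which the mean in (a) tends to zero and, if $M_n(0,T_n)>0$ for all $n$, the mean in (b) has a positive limit. Put $A=2C_*$. After extraction, one of two cases occurs.

\textbf{Case 1 ($w_n^-(0,T_n)\le A$ for all $n$):} All functions are evaluated at the time $T_n$. By Lemma \ref{lem:comp}, $w_n^+$ is bounded in $B_3$ and $w_n^+-w_n^-\to0$ uniformly there. For $x\in B_2$ and $\rho\le1$, \eqref{eq:mean} gives
\[
0\le\av{w_n^+}{B_\rho(x)}-w_n^+(x)\le C\omega_n+\rho^2 .
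\]
For fixed $\rho$ the means are uniformly Lipschitz in $x$. Hence, along a subsequence, $w_n^\pm\to w$ uniformly in $B_2$, and $M_n$ converges weakly. By \eqref{eq:wprop} its weak limit is $\Delta w$, so $w\in W^{2,2}_{\rm loc}(B_2)$.

As $N$ is arbitrary in Lemma \ref{lem:AB}(a), $M_n\to1$ pointwise on $\{w>0\}$. By Lemma \ref{lem:AB}(b), $M_n(x)=0$ for large $n$ at every interior point $x$ of $\{w=0\}$. By \ref{O1} we have $\Delta w=\chi_{\{w>0\}}$, so the remaining points form a null set by \ref{O2}. Thus the mean in (a) tends to zero. If $M_n(0,T_n)>0$ for all $n$, the origin is not an interior point of $\{w=0\}$. Then $\int_{B_1}M_n\to|B_1\cap\{w>0\}|>0$.

\textbf{Case 2 ($w_n^-(0,T_n)>A$ for all $n$):} Choose $s_n<T_n$ with $w_n^-(0,s_n)=A$. By \eqref{eq:harnack} on $[0,s_n]$, we have $1\le w_n^+(s_n)\le C_*(A+1)$ in $B_3$. Lemma \ref{lem:AB}(a) shows that $M_n(s_n)\to1$ uniformly in $B_2$. Apply the rescaled form of \eqref{eq:persist1} with a cut-off function for $B_1$ in $B_2$, and let first $n\to\infty$ and then $m\to1$. We obtain $\av{M_n(T_n)}{B_1}\to1$, which gives both claims.
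\end{proof}

\subsection{The oscillation of the nutrient}

\begin{lemma}[A gradient bound]\label{lem:grad}
For every $\alpha\in(0,1)$ there is $C$ such that $|\nabla S|\le CG^{1/2}S^{1-\alpha}$. Consequently,
\begin{equation}\label{eq:loggrad}
|\nabla\log(1+GS)|\le CG^{1/2+\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $S-1$ evenly across $\Gamma_2$, oddly across $\Gamma_1$, and by zero to $t<0$. On $\R^d\times\R$ we then have $0\le S\le2$ and $|\tau\p_tS-\Delta S|\le CGS$. After a parabolic rescaling with length unit $(CG)^{-1/2}$, we may assume that $F=\p_tS-\Delta S$ satisfies $|F|\le S$.

Since $e^tS$ is a supersolution of the heat equation, $e^{\sigma\Delta}S(t-\sigma)\le eS(t)$ for $0<\sigma\le1$. H\"older's inequality for the Gaussian measure gives $|\nabla e^{\sigma\Delta}u|\le C\sigma^{-1/2}(e^{\sigma\Delta}|u|)^{1-\alpha}$ whenever $|u|\le2$. Inserting both bounds into
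\[
\nabla S(t)=\nabla e^{\Delta}S(t-1)+\int_0^1\nabla e^{\sigma\Delta}F(t-\sigma)\dd\sigma
\]
proves the first claim. The second follows from $S^{1-\alpha}\le G^\alpha(S+1/G)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
Fix $k>9/\nu$. Let $y\in\Om$ have height at most $h+r$ and satisfy $\dist(y,K)>Rr$. The reflected copies of $K$ are no closer to $y$ than $K$ itself. Rescale about $y$ with length unit $r$ and time unit $2H^2$. This gives a problem \eqref{eq:local} with $g=2H^2(Gf(S)-\lambda)$, whose motility is at most $2H^2G^{-\nu/2}$.

By \eqref{eq:loggrad} with $\alpha=\nu/8$, the oscillation of $\log(1+GS)$ over $B_{Rr}(y)$ is at most $CG^{-\nu/8}$. Since $f$ is Lipschitz and $f(s)\ge s$, it follows that $g^+-g^-\le CG^{-\nu/8}(1+g^-)$. For small $\e$, \eqref{eq:adm} therefore holds with $\theta=G^{-\nu/9}$ and with some $\omega$ that tends to zero with $\e$.

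Proposition \ref{prop:local}(b) gives the first part of (b). If $M\le1-\eta$ in $B_r(x)$, the mean in Proposition \ref{prop:local}(a) is at least $\eta c_*$, which is impossible for small $\e$. This gives the second part.

Finally, integrate Proposition \ref{prop:local}(a) with respect to $y$. This controls the integral in (a) over the points at distance more than $(R+1)r$ from $K\cup\p\Om$. Since $K$ is closed, the measure of the remaining part of $\Om\setminus K$ tends to zero with $r$.
\end{proof}

\section{The nutrient-limited limit}\label{sec:limit}

For $s\le t$ we write
\[
w_{s,t}=\int_s^tP,\qquad W_{s,t}=\int_s^tS,\qquad E=M+\tau S/\gamma .
\]

\begin{theorem}[Convergence to diffusion-limited growth]\label{thm:limit}
Along every L-sequence, $\limsup T_h\le H^2$ and $\|P\|_{L^1(Q_{T_h})}\to0$.

Let $0\le s_n\le t_n\le T_h$. Along a subsequence, $\gamma_n\to\gamma$ in $C^1$, $W_{s_n,t_n}\to W$ in $L^2(\Om)$, and
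\[
(M,S)(s_n)\rightharpoonup(M^0,S^0),\qquad(M,S)(t_n)\rightharpoonup(M^1,S^1)\qquad\text{weakly in }L^2(\Om).
\]
The function $W\ge0$ lies in $W^{2,p}(\Om)$ for all $p<\infty$, is constant on $\Gamma_1$, and has no flux on $\Gamma_2$. Furthermore,
\begin{enumerate}[label=(\alph*)]
\item $\Delta W=\gamma(M^1-M^0)+\tau(S^1-S^0)$ and $WM^0=0$ a.e.;
\item $\tau S^1\le\gamma(1-M^1)$ a.e.;
\item if $x_n\in\Om^+(s_n)$ and $x_n\to x\in\Om\setminus K$ along a further subsequence, then $W(x)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}[The limit problem]
Part (a) is the time-integrated weak form of the supercooled Stefan problem. In classical terms, $\tau\p_tS=\Delta S$ in the liquid, $S=0$ on the biofilm, and the biofilm advances with normal velocity $|\nabla S|/\gamma$. For $\tau=0$ this would be Laplacian growth. No uniqueness of the limit is claimed. In particular, thin branches might reach the height $h$ in a time that tends to zero. By Theorem \ref{thm:sharp}(b), they would contain dense biomass up to their tips.
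\end{remark}

The main task is to show that the pressure, which could push biomass into the voids, disappears. Fix an L-sequence and put $T=\min\{T_h,2H^2\}$. Adding the two equations eliminates the reaction: for $\varphi\in\cH$,
\begin{equation}\label{eq:sum}
(\nabla w_{s,t},\nabla\varphi)+(\nabla W_{s,t},\nabla(\varphi/\gamma))=-\Big(E(t)-E(s)+\lambda\int_s^tM,\ \varphi\Big).
\end{equation}

\subsection{A-priori estimates}

\begin{lemma}[Uniform bounds]\label{lem:apriori}
For $0\le s\le t\le T$ we have
\[
G\int_{Q_T}SM\le\int_{Q_T}\mu\le C,\qquad\int_{Q_T}|\nabla S|^2\le C,\qquad\int_{Q_T}|\nabla P|^2\le CG,\qquad\|w_{s,t}\|_{H^1}\le C .
\]
\end{lemma}

\begin{proof}
Test \eqref{eq:S} with a smooth $\zeta(z)$ that equals $1$ for $z\le h$ and vanishes near $H$. Since $\mu=0$ for $z>h$, this gives $\int_{Q_T}\gamma\mu=\tau(1-S(T),\zeta)+\int_{Q_T}S\zeta''\le C$. Testing with $S-1$ gives the second bound.

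Testing \eqref{eq:M} with $P$ yields $\int_{Q_T}|\nabla P|^2\le C\delta+\int_{Q_T}\mu P$. The third bound follows from Poincar\'e's inequality and $\int_{Q_T}\mu^2\le G\int_{Q_T}\mu$. For the last bound take $\varphi=w_{s,t}$ in \eqref{eq:sum}.
\end{proof}

\begin{lemma}[Complementarity]\label{lem:compl}
Uniformly in $0\le s\le t\le T$,
\[
(w_{0,t},1-M(t))\to0\qquad\text{and}\qquad(W_{s,t},M(s))\to0 .
\]
\end{lemma}

\begin{proof}
Let $\beta$ be the bracket in \eqref{eq:persist2} with $t$ replaced by $T$. Write $1-M(t)=(1-M(s))+(M(s)-M(t))$. Use $P(1-M)\le\delta\Phi(m)+(1-m)P$, apply \eqref{eq:persist2} with $u=P(s)$, and integrate in $s$. This gives
\begin{equation}\label{eq:compl}
(w_{0,t},1-M(t))\le CT\delta\Phi(m)+(1-m+\beta)\|P\|_{L^1(Q_T)}+C\sigma\|\nabla P\|_{L^1(Q_T)} .
\end{equation}
Similarly, with $u=S$,
\[
(W_{s,t},M(s))\le\int_{Q_T}SM+C\beta+C\sigma\|\nabla S\|_{L^1(Q_T)} .
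\]
By Lemma \ref{lem:apriori}, $\|P\|_{L^1(Q_T)}=\|w_{0,T}\|_{L^1}\le C$. Choose $\sigma=r$, so that $\delta/\sigma^2\to0$ and $\sigma G^{1/2}\to0$. Then let $n\to\infty$, and afterwards $m\to1$.
\end{proof}

\subsection{Disappearance of the pressure}

\begin{lemma}[The integrated pressure vanishes]\label{lem:collapse}
We have $\|w_{0,T}\|\to0$.
\end{lemma}

\begin{proof}
Fix $\iota>0$. For each integer $j\ge1$ with $j\iota\le T$, choose $t_j\in((j-1)\iota,j\iota)$ with $(S(t_j),M(t_j))\le C/(G\iota)$. Together with the end points, these times form a partition $0=t_0<\dots<t_J=T$ with steps at most $2\iota$. We have $E(0)\le1$ by \ref{P4}, and $E-1\le M+S-1\le SM$. Hence
\begin{equation}\label{eq:E}
\|[E(t_j)-1]_+\|\to0\qquad\text{for }j<J .
\end{equation}
From any subsequence we can extract another along which $J$ is constant, $\gamma_n\to\gamma$ in $C^1$, and
\[
w_{0,t_j}\to w_j,\qquad W_{t_{j-1},t_j}\to W_j\qquad\text{weakly in }H^1(\Om)\text{ and strongly in }L^2(\Om).
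\]
Write $1=(1-M(t_{j-1}))+M(t_{j-1})$. The two parts of Lemma \ref{lem:compl} then show that $w_{j-1}W_j=0$. By \ref{O1},
\begin{equation}\label{eq:orth}
\nabla W_j\cdot\nabla(w_{j-1}/\gamma)=0\qquad\text{a.e.}
\end{equation}
Now use \eqref{eq:sum} on $[t_{j-1},t_j]$ with the fixed test function $\varphi=w_j\ge0$. The right side is at most
\[
(1-M(t_j),w_j)+([E(t_{j-1})-1]_+,w_j),
\]
which tends to zero by Lemma \ref{lem:compl} and \eqref{eq:E}. With $e_j=w_j-w_{j-1}$, and by \eqref{eq:orth}, we obtain in the limit
\[
(\nabla e_j,\nabla w_j)\le-(\nabla W_j,\nabla(e_j/\gamma))\le C\|\nabla W_j\|^2+\tfrac12\|\nabla e_j\|^2 .
\]
The left side equals $\frac12(\|\nabla w_j\|^2-\|\nabla w_{j-1}\|^2+\|\nabla e_j\|^2)$, and $w_0=0$. Summation and the Cauchy--Schwarz inequality in time give
\[
\|\nabla w_J\|^2\le C\sum_j\|\nabla W_j\|^2\le C\iota\,\liminf\int_{Q_T}|\nabla S|^2\le C\iota .
\]
Thus $\limsup\|w_{0,T}\|^2\le C\iota$, and $\iota$ is arbitrary.
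\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:limit}}]
\textbf{(Step 1) Part (a) and the bound on $T_h$:} Assume first that $t_n\le T$. The subsequence exists by Lemma \ref{lem:apriori}. By Lemma \ref{lem:collapse}, $w_{s_n,t_n}\rightharpoonup0$ in $\cH$. Passing to the limit in \eqref{eq:sum} gives the equation and the boundary conditions for $W$, and hence its regularity. Lemma \ref{lem:compl} gives $WM^0=0$.

For $s_n=0$ and $t_n=T$ we have $\Delta W\le2$ and $W=\lim T$ on $\Gamma_1$. Therefore $W\ge\lim T-(H^2-z^2)$. Since $W=0$ a.e.\ in $K$, it follows that $\lim T\le H^2$. Hence $T=T_h$ for large $n$, and the first assertions of the theorem are proved.

\textbf{(Step 2) Part (b):} Fix $\iota>0$. As in \eqref{eq:E}, there are $t_n'\ge0$ in $[t_n-\iota,t_n]$ with $\|[E(t_n')-1]_+\|\to0$. Apply \eqref{eq:sum} on $[t_n',t_n]$ with $0\le\varphi\in C_c^\infty(\Om)$. This gives $\limsup(E(t_n)-1,\varphi)\le C(\varphi)\sqrt\iota$. Thus $M^1+\tau S^1/\gamma\le1$.

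\textbf{(Step 3) A doubling property:} For part (c) we work in a fixed ball about $x$ whose closure lies in $\Om\setminus K$, and we write $B_\rho=B_\rho(x_n)$. The function $U_{s,t}=w_{s,t}+W_{s,t}/\gamma$ satisfies
\[
\Delta U_{s,t}=E(t)-E(s)+\lambda\int_s^tM+2\nabla\cdot(W_{s,t}\nabla\gamma^{-1})-W_{s,t}\Delta\gamma^{-1}.
\]
The functions $E$, $M$ and $W_{s,t}$ are bounded, and $U_{s,t}$ is bounded in $L^2$. So $U_{s,t}$ is locally bounded in $C^{1/2}$, uniformly in $n,s,t$.

Let $y\in\Om^+(s)$ lie in the fixed ball. For large $n$, $1+GS$ varies by at most a factor $2$ in $B_r(y)$, by \eqref{eq:loggrad}. Theorem \ref{thm:sharp}(b) and \ref{W3} show that at all times in $[s,T_h]$,
\[
\av{\mu}{B_r(y)}\ge\av{(1+GS)M}{B_r(y)}-1\ge\frac{c_*}2\,G\sup_{B_r(y)}S-1 .
\]
Let $\rho$ be small, and suppose that
\begin{equation}\label{eq:seed}
\text{either }\ \rho=r\text{ and }x_n\in\Om^+(s),\qquad\text{or }\ \rho\ge r\text{ and }B_\rho\subset\Om^+(s).
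\end{equation}
Take $y=x_n$ in the first case, and average over $y\in B_\rho$ in the second. With $F=\int_s^t\mu$ we get
\begin{equation}\label{eq:uptake}
\av{F}{B_{2\rho}}\ge c\,G\av{W_{s,t}}{B_\rho}-C .
\end{equation}
By \eqref{eq:M}, $-\Delta w_{s,t}\ge F-C$. Hence $u=w_{s,t}+C(25\rho^2-|\cdot-x_n|^2)$ is non-negative in $B_{5\rho}$ and satisfies $-\Delta u\ge F\ge0$ there. In $B_{2\rho}$, the mean value inequality gives $u\ge c\av{u}{B_\rho}$, and the Green function of $B_{5\rho}$ gives $u\ge c\rho^2\av{F}{B_{2\rho}}$. Together with \eqref{eq:uptake},
\[
\inf_{B_{2\rho}}w_{s,t}\ge c\min\{1,G\rho^2\}\av{U_{s,t}}{B_\rho}-C\rho^2 .
\]
Where $w_{s,t}>0$ we have $M(t)>0$, by \ref{W3}. In view of the H\"older bound, there is therefore $C_3$ such that
\begin{equation}\label{eq:double}
\eqref{eq:seed}\quad\text{and}\quad U_{s,t}(x_n)\ge C_3(\rho^{1/2}+G^{-1})\qquad\text{imply}\qquad B_{2\rho}\subset\Om^+(t).
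\end{equation}

\textbf{(Step 4) Part (c):} Fix a small $\rho_1>0$. The quantity $U_{s,t}(x_n)$ is continuous and additive in the time interval. We apply \eqref{eq:double} on consecutive intervals with $\rho=r,2r,4r,\dots$, which takes at most $C\log G$ steps. It follows that $B_{\rho_1}\subset\Om^+(t)$ as soon as
\[
U_{s_n,t}(x_n)\ge C\big(\rho_1^{1/2}+G^{-1}\log G\big).
\]
Let $s_n'$ be the first such time in $[s_n,t_n]$, and put $s_n'=t_n$ if there is none. If $s_n'<t_n$, then \eqref{eq:uptake} and Lemma \ref{lem:apriori} give $\av{W_{s_n',t_n}}{B_{\rho_1}}\le C(\rho_1)/G$. With Lemma \ref{lem:collapse} and the H\"older bound, we conclude that $U_{s_n',t_n}(x_n)\to0$.

Since $U_{s_n,t_n}\to W/\gamma$ locally uniformly, we obtain $W(x)\le C\rho_1^{1/2}$. Now let $\rho_1\to0$.
\end{proof}

\section{Formation of voids}\label{sec:voids}

The limit problem is overdetermined in any region that is eventually filled with biomass. We use this to show that certain regions cannot be filled. Throughout this section Theorem \ref{thm:limit} is applied with $t_n=T_h$. By \ref{W3}, a point that is liquid at time $T_h$ has been liquid at all earlier times. Theorem \ref{thm:sharp}(a) gives, for every measurable $A\subset\Om$,
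\begin{equation}\label{eq:liquid}
\lim|A\cap\Om^0(T_h)|=\int_{A\setminus K}(1-M^1).
\end{equation}

\subsection{Homogeneous media}

The functions $\cos(\pi(l+\frac12)z/H)\prod_{i<d}\cos(\pi j_ix_i)$, with $j\in\mathbb N_0^{d-1}$ and $l\in\mathbb N_0$, form an orthogonal basis of $L^2(\Om)$. Let $\mathcal R$ be the operator that multiplies them by
\[
\frac{|j|^2}{|j|^2+(l+\frac12)^2H^{-2}}\in[0,1].
\]
Thus $\mathcal R=\Delta'\Delta^{-1}$, where $\Delta'$ is the Laplacian in $x'$ and $\Delta$ carries the homogeneous mixed boundary conditions. We define the \emph{roughness} of the inoculum by
\[
\cE(K)=(\mathcal R\chi_K,\chi_K).
\]
It is positive unless $\chi_K$ is a.e.\ equal to a function of $z$ alone.

\begin{theorem}[Every non-flat inoculum leaves voids]\label{thm:voids}
Let $\gamma\equiv1$. For all $\ell\ge1$ and $\eta>0$ there is $\e>0$ such that \eqref{L} implies $T_h<\infty$ and
\[
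\big|\Om^0(T_h)\cap\{z<\ell\}\big|^{1/2}\ \ge\ (1-\tau)\,\cE(K)^{1/2}-2e^{-\pi(\ell-1)}-\eta .
\]
\end{theorem}

\begin{remark}[Independence of the height]
If $\chi_j(z)$ are the coefficients of $\chi_K$ in the orthonormal horizontal cosine basis, then
\[
\cE(K)=\sum_{j\ne0}\pi^2|j|^2\max_{\varphi(H)=0}\int_0^H\big(2\chi_j\varphi-\varphi'^2-\pi^2|j|^2\varphi^2\big).
\]
So $\cE(K)$ does not decrease with $H$, and one height $\ell$ and one positive volume serve for all $H\ge2$ and all $h<H$. Non-flatness cannot be omitted: if $M_0$ depends only on $z$, then so does the solution.
\end{remark}

\begin{theorem}[A non-analytic surface is never covered]\label{thm:analytic}
Let $\gamma\equiv1$ and $x_0\in\Om\cap\p K$. Suppose that near $x_0$ the set $K$ is the closed subgraph of a Lipschitz function, and that $\p K$ is not a real-analytic hypersurface in any neighbourhood of $x_0$. Then for every ball $B\subset\Om$ centred at $x_0$ there is $\e>0$ such that \eqref{L} implies $|B\cap\Om^0(T_h)|\ge\e$.
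\end{theorem}

For the limit problem, the mechanisms behind these theorems are classical. They are the conservation of harmonic moments, due to Richardson \cite{Ric}, and the necessity of an analytic initial surface, see DiBenedetto and Friedman \cite{DF}. Theorems \ref{thm:sharp} and \ref{thm:limit} allow us to use them for \eqref{eq:main}.

Take an L-sequence with $\gamma\equiv1$, and let $s_n=0$. Then $W=0$ a.e.\ in $K$, so its second derivatives vanish a.e.\ in $K$ by \ref{O1}. Theorem \ref{thm:limit}(a),(b) and \eqref{eq:liquid} give
\begin{equation}\label{eq:Theta}
\Delta W=(1-\tau)(1-\chi_K)-\Theta,\qquad0\le\Theta\le1,\qquad\int_A\Theta\le\lim|A\cap\Om^0(T_h)|,
\end{equation}
where $\Theta=(1-M^1-\tau S^1)(1-\chi_K)$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:voids}}]
We may assume $\cE(K)>0$. If the theorem fails, it fails along an L-sequence, for which \eqref{eq:Theta} holds. Put $\psi=\mathcal R\chi_K$. Then $(\psi,1)=0$ and $\|\psi\|^2\le\cE(K)$. Since $W$ is constant on $\Gamma_1$, we have $\mathcal R\Delta W=\Delta'W$. Hence
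\begin{equation}\label{eq:moment}
0=(\chi_K,\Delta'W)=(\psi,\Delta W)=-(1-\tau)\cE(K)-(\psi,\Theta).
\end{equation}
The horizontal mean of $\psi$ is zero. For $z>1$ its $j$-th horizontal mode is a multiple of $\sinh(\pi|j|(H-z))$. Therefore
\begin{equation}\label{eq:decay}
\|\psi\|_{L^2(\{z>y\})}\le e^{-\pi(y-1)}\|\psi\|\qquad\text{for }y\ge1 .
\end{equation}
Summing over slabs of unit height gives $\int_{\{z>\ell\}}|\psi|\le2e^{-\pi(\ell-1)}\|\psi\|$. By \eqref{eq:moment} and $\Theta^2\le\Theta\le1$,
\[
(1-\tau)\cE(K)\le\cE(K)^{1/2}\bigg[\Big(\int_{\{z<\ell\}}\Theta\Big)^{1/2}+2e^{-\pi(\ell-1)}\bigg].
\]
In view of \eqref{eq:Theta}, the asserted inequality holds for large $n$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:analytic}}]
Otherwise there is an L-sequence for which $\Theta=0$ in $B$. Then $\Delta W=(1-\tau)(1-\chi_K)$ in $B$. By \ref{O1}, the sets $\{W=0\}$ and $K$ agree in $B$ up to a null set. Thus $u=W/(1-\tau)$ solves $\Delta u=\chi_{\{u>0\}}$, and $x_0$ is a free boundary point at which $\{u=0\}$ has positive lower density. By \ref{O3}, $\{u=0\}$ is an analytic subgraph near $x_0$. Both this set and $K$ are locally the closures of their interiors, so they coincide near $x_0$. This contradicts the hypothesis.
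\end{proof}

\subsection{Weakly heterogeneous media}

Let $\phi_j\in C_c^\infty(\Om)$, $j\ge1$, be non-negative and not identically zero. Assume that $\sum_j\|\phi_j\|_{C^2}\le1$ and that every open ball in $\Om$ contains the support of some $\phi_j$. Let $\xi_j$ be independent and uniformly distributed on $[0,1]$, and put
\begin{equation}\label{eq:random}
\gamma=1+\sum_j\xi_j\phi_j .
\end{equation}
There is no lower bound on the amplitudes, so $\gamma$ can be as close to $1$ in $C^\infty$ as we wish. The law of $\gamma$ does not depend on $G$.

\begin{theorem}[The biofilm is nowhere compact]\label{thm:random}
Let $\gamma$ be given by \eqref{eq:random}, and let the inoculum be arbitrary, flat or not. For every $\eta>0$ there is $\e>0$ such that under \eqref{L}, with probability at least $1-\eta$,
\[
|B\cap\Om^0(T_h)|\ge\e\qquad\text{for every ball }B\subset\Om\setminus K\text{ of radius }\eta .
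\]
\end{theorem}

The solution does not depend on the medium in a region that the biofilm has not yet reached. The proof shows that filling a ball would nevertheless determine the integral of $\gamma$ over such a region.

\begin{proof}
There is a finite family of balls in $\Om\setminus K$ such that every ball in the statement contains one of them. It therefore suffices to fix one ball $B\subset\Om\setminus K$ and parameters satisfying (L$_{\e_n}$) with $\e_n\to0$, and to show that the sets
\[
A_n=\{\xi\in[0,1]^{\mathbb N}:|B\cap\Om^0(T_h)|<\e_n\}
\]
have probability tending to zero. By Theorem \ref{thm:limit}, $T_h$ is bounded uniformly in $\xi$ for large $n$. By \ref{W1}, the maps $\xi\mapsto T_h$ and $(\xi,t)\mapsto|B\cap\Om^0(t)|$ are upper semicontinuous, so $A_n$ is a Borel set. Suppose that $\mathbb P(A_n)\ge p_0>0$ along a subsequence.

\textbf{(Step 1) Choice of the media:} Let $A_{n,j}$ be the set of $\xi\in A_n$ for which the section of $A_n$ through $\xi$ in the $j$-th coordinate direction has measure at most $2^{-j-1}p_0$. By Fubini's theorem, $\mathbb P(A_{n,j})\le2^{-j-1}p_0$. So we can choose $\xi^n\in A_n\setminus\bigcup_jA_{n,j}$. For every $j$ there is then $\xi^{n,j}\in A_n$ that differs from $\xi^n$ only in the $j$-th coordinate, and there by at least $2^{-j-2}p_0$.

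\textbf{(Step 2) Choice of an intermediate time:} Apply Theorem \ref{thm:limit} to the media $\xi^n$. By \eqref{eq:liquid}, $M^1=1$ in $B$, and then $S^1=0$ in $B$ by part (b). For any choice of $s_n$,
\begin{equation}\label{eq:filled}
\Delta W=\gamma(1-M^0)-\tau S^0\qquad\text{in }B .
\end{equation}
If $M^0=0$ a.e.\ in $B$, then $\Delta W\ge1-\tau$ in $B$. Testing with a fixed bump function shows that in this case $\int_BW\ge c_B$, for a constant $c_B>0$ depending only on $B$ and $\tau$.

This applies to $s_n=0$. For large $n$ we can therefore choose new times $s_n$ with $\int_BW_{s_n,T_h}=c_B/2$. For this choice the set $Z=B\cap\{M^0>0\}$ has positive measure. Also, $W>0$ on some closed ball $B'\subset B$. By Theorem \ref{thm:limit}(c), $B'\cap\Om^+(s_n)=\emptyset$ for large $n$. In particular $M^0=0$ in $B'$.

\textbf{(Step 3) Unique continuation:} Choose $j$ with $\operatorname{supp}\phi_j\subset B'$, and mark the quantities for the media $\xi^{n,j}$ by a tilde. On $[0,s_n]$ we have $M=0$ in $B'$, so $(M,S)$ also solves the problem with coefficient $\tilde\gamma_n$ there. By uniqueness the two solutions agree up to the time $s_n$, and $s_n\le\tilde T_h$.

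Apply Theorem \ref{thm:limit} to the second sequence on $[s_n,\tilde T_h]$. Its limit $\tilde W$ satisfies \eqref{eq:filled} with $\tilde\gamma$ in place of $\gamma$, and with the same $M^0$ and $S^0$. Hence
\[
\Delta(W-\tilde W)=(\gamma-\tilde\gamma)(1-M^0)=\beta\phi_j\quad\text{in }B,\qquad|\beta|\ge2^{-j-2}p_0 .
\]
Both $W$ and $\tilde W$ vanish a.e.\ in $Z$. So $W-\tilde W$ is harmonic in the connected open set $B\setminus B'$ and vanishes on a subset of positive measure. It therefore vanishes in all of $B\setminus B'$. The divergence theorem now gives $\beta\int\phi_j=0$, a contradiction.
\end{proof}

\section{Compact growth for abundant nutrient}\label{sec:rich}

We finally show that the voids are caused by the limitation of the nutrient. For small $G$ they are absent, whatever the inoculum and the medium. The limit problem is now a well-posed Hele-Shaw flow, whose tendency to regularize is familiar, cf.\ \cite{EJ,JKT}.

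\begin{theorem}[Flat layers without voids]\label{thm:rich}
For every $\eta>0$ there is $h_0$, depending only on $\eta$, $d$ and $M_0$, with the following property. For all $H>h\ge h_0$ there is $\e>0$ such that \eqref{R} implies $T_h<\infty$,
\[
\Om\cap\{z<h-\eta\}\subset\Om^+(T_h)\subset\{z\le h\},\qquad\text{and}\qquad\int_{\{z<h-\eta\}}(1-M(T_h))\le\eta .
\]
\end{theorem}

\begin{proof}
We consider a sequence of solutions with $\e_n\to0$, and show that the claims hold for large $n$ along a subsequence.

\textbf{(Step 1) The limit problem:} By comparison, $0\le1-S\le G(H^2-z^2)$. Measure time in units of $1/G$. Then $\p_tM=\Delta P+gM$, where the rescaled $\delta$ and $\lambda$ tend to zero and $g\to1$ uniformly. Put $m_0=\int_\Om M_0$ and $T_n=\min\{T_h,\log(H/m_0)\}$, and let
\[
w_n=\int_0^{T_n}e^{T_n-s}P(s)\dd s .
\]
Then $\Delta w_n=M(T_n)-e^{T_n}M_0+o(1)$ in $L^\infty(\Om)$, with the homogeneous mixed boundary conditions. Along a subsequence, $T_n\to T$, $M(T_n)\rightharpoonup M^1$, and $w_n\to w$ uniformly. The limit satisfies
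\[
\Delta w=M^1-e^TM_0,\qquad w\ge0,\qquad w=0\ \text{ for }z\ge h .
\]
Testing the equation with $P$ bounds $P$ in $L^2(0,T_n;\cH)$. Hence \eqref{eq:compl} with $\sigma=\delta^{1/4}$ shows that $M^1=1$ a.e.\ on $\{w>0\}$. Integration over $\Om$ gives $\ell_0:=e^Tm_0=\int_\Om M^1\le h<H$. Therefore $T_n=T_h$ for large $n$.

Choose points of $\Om^+(T_h)$ that converge to a point $x_0$ of height $h$. Proposition \ref{prop:local}(b), with $k=1$, applies about these points at every small fixed length scale. So $M^1=\Delta w$ does not vanish identically in any neighbourhood of $x_0$, and $x_0\in\overline{\{w>0\}}$.

\textbf{(Step 2) A comparison function:} Put $\ell=\max\{\ell_0,h/2\}$, and let $u\in\cH$ solve
\[
\Delta u=\chi_{\{z<\ell\}}-(\ell/m_0)M_0
\]
with no flux on $\Gamma_2$. For $h\ge4$ its horizontal mean $\bar u$ equals $\frac12[\ell-z]_+^2$ for $z\ge1$, and $|\bar u'|\le h$. The horizontal Poincar\'e inequality gives $\|u-\bar u\|\le Ch$. As in \eqref{eq:decay}, and by local elliptic estimates, $|u-\bar u|\le Che^{-\pi z}$, where $C$ depends only on $d$ and $m_0$. With $\iota=Che^{-\pi h/4}$ and $h$ large, it follows that
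\[
\big|u-\tfrac12[\ell-z]_+^2\big|\le\iota\ \text{ for }z\ge h/4,\qquad u>\iota\ \text{ for }z\le h/4 .
\]

\textbf{(Step 3) Flatness:} The function $w-u$ is subharmonic in $\{w>0\}$ and at most $\iota$ where $w=0$. Hence $w\le u+\iota$, and in particular $w\le2\iota$ for $z\ge\ell$. Extend $w$ by zero to $z>H$ and apply \ref{O2} in the ball of radius $h-\ell$ about $x_0$. This gives $h-\ell\le2\sqrt{d\iota}$. For large $h$ it forces $\ell=\ell_0$.

Now $\Delta(u-w)=1-M^1\ge0$ in $\{z<\ell\}$, and $u-w\le\iota$ on $\{z=\ell\}$. Thus $w\ge u-\iota>0$ for $z<\ell-2\sqrt\iota$. Choose $h_0$ so large that also $2(1+\sqrt d)\sqrt\iota<\eta$ for $h\ge h_0$. Then $w>0$ on the compact set $\overline\Om\cap\{z\le h-\eta\}$. On this set $w_n>0$ for large $n$, so $M(T_h)>0$ by \ref{W3}. Since $M^1=1$ there, the integral bound follows as well.
\end{proof}

\end{document}
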